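\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CB}{C^{\mathrm{Bayes}}}
\newcommand{\tCB}{\tilde{C}^{\mathrm{Bayes}}}
\newcommand{\Ck}{\tilde{C}^{k\mathrm{nn}}}
\newcommand{\dV}{\,d\mathrm{Vol}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Classification with imperfect training labels:\\ a short proof of the excess risk expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cannings, Fan and Samworth bounded the excess risk of an arbitrary classifier under label noise, and found the leading terms of this excess risk for the $k$-nearest neighbour ($k$nn) classifier. We give short, self-contained proofs of both results. The risk of the $k$nn classifier is exactly the average risk of a family of deterministic classifiers, whose two parameters are drawn from independent beta distributions. The expansion then follows from one application of dominated convergence and the moments of these distributions. We use no normal approximation, exponential inequality or earlier expansion for noiseless labels. The argument covers every choice of $k$ with $k\to\infty$ and $k/n\to0$, and asks less of the noise. Two small corrections to the original statements are made, and examples show that both are needed.
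\end{abstract}

\section{Introduction}

The labels on which a classifier is trained are often wrong, with a probability that may vary with both the features and the true class. \citet{CFS}, hereafter CFS, determined the cost of ignoring such errors. Their Theorem~1 (we follow the numbering of the arXiv version) bounds the excess risk for a true label by a multiple of the excess risk for a noisy one. Their Theorem~3, which is much harder and is our main subject, expands the excess risk of the $k$-nearest neighbour ($k$nn) classifier. It shows that the noise rescales the variance term and leaves the bias term alone, and hence that noise can be helpful.

For noiseless labels, expansions of this kind were obtained by \citet{HPS} and \citet{Samworth} for the risk over a compact set, and by \citet{CBS} for the risk over $\R^d$. The last of these proofs expands the mean and variance of the vote, applies Hoeffding's inequality away from the decision boundary and a normal approximation near it, and controls the resulting errors uniformly on a growing region. \citet{XSC} treat interpolated nearest neighbour rules by following the scheme of \citet{Samworth} conditionally on the distance to the $(k+1)$th neighbour. The proof in CFS has three layers. It checks that the noisy distribution inherits the regularity conditions, compares the two excess risks by a covering and concentration argument, and finally invokes \citet[Theorem~1]{CBS}, where most of the difficulty lies.

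Our aim is to replace all three layers by one direct argument. Consider the deterministic rule that averages the noisy regression function over the ball of probability $u$ about the test point, and compares the result with $1/2+t$. The risk of the $k$nn classifier is exactly the mean risk of this rule when $u$ and $1/2+t$ are independent beta random variables. It therefore suffices to show that the excess risk of the deterministic rule is approximately a quadratic form near $(u,t)=(0,0)$. This is a calculus problem in which neither $n$ nor $k$ appears.

The two ingredients of this identity are known. Balls of prescribed probability, and conditioning on the $(k+1)$th neighbour to make the vote binomial, are central to \citet{CD}; see also \citet{BD} and \citet{DGW}. The relation between binomial tails and uniform order statistics is classical, and \citet[Section~2.2]{Lopes} replaces the voters of a randomized ensemble by uniform thresholds common to all test points. We also keep the normal coordinates used by \citet{Samworth} and \citet{CBS}, and the latter's use of a moment condition to discard points of low density. What we have not found elsewhere is the reduction of the $k$nn expansion to a deterministic limit, together with the integrable envelope that makes uniform asymptotic expansions unnecessary.

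Section~\ref{sec:setting} fixes the model. Section~\ref{sec:general} states the general bound, and Section~\ref{sec:asymp} states the expansion and the two propositions behind it. The appendix contains the regularity conditions, the proofs and a counterexample. The separate results of CFS on support vector machines and linear discriminant analysis are not considered.

We write $B(x,r)$ for the open Euclidean ball with centre $x$ and radius $r$, and $a_d$ for the volume of $B(0,1)\subseteq\R^d$. The gradient and Hessian of $f$ are $\dot f$ and $\ddot f$. The relation $A\lesssim A'$ means that $A\le MA'$ for a constant $M$ depending only on the distribution of the data and on fixed parameters; $A\asymp A'$ means that $A\lesssim A'\lesssim A$.

Before turning to the details, we illustrate the idea in a case where no calculus is needed.

\begin{example}
Let $X$ be uniform on $[0,1]$, let $\PP(Y=1\mid X=x)=x$, and flip each label with probability $\rho<1/2$. The noisy regression function is $1/2+(1-2\rho)(x-1/2)$, which is unchanged by averaging over symmetric intervals. For small $u$ and $t$, the deterministic rule therefore just moves the decision boundary by $t/(1-2\rho)$, at a cost of $t^2/(1-2\rho)^2$. When $1/2+t$ is the median of $k$ independent uniform variables, $t^2$ has mean close to $1/(4k)$. This explains the variance term $1/\{4k(1-2\rho)^2\}$.
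\end{example}

\section{Statistical setting}\label{sec:setting}

Let $(X,Y,\tilde Y)$ take values in $\mathcal X\times\{0,1\}^2$, where $\mathcal X$ is a measurable space, $Y$ is the true label and $\tilde Y$ the recorded one. From $n$ independent copies $(X_i,\tilde Y_i)$ of $(X,\tilde Y)$ we must predict the true label of an independent test point. Let $P_X$ be the law of $X$, and put
\[
\eta(x)=\PP(Y=1\mid X=x),\qquad \tilde\eta(x)=\PP(\tilde Y=1\mid X=x),
\]
and $\rho_y(x)=\PP(\tilde Y\ne Y\mid X=x,Y=y)$ for $y=0,1$. The centred functions $h=\eta-1/2$ and $\tilde h=\tilde\eta-1/2$ are related by
\begin{equation}\label{eq:htilde}
\tilde h=(1-\rho_0-\rho_1)h+(\rho_0-\rho_1)/2 .
\end{equation}
The decision boundary is $\cS=\{x:h(x)=0\}$.

For a classifier $C$, let $R(C)=\PP\{C(X)\ne Y\}$ and $\tilde R(C)=\PP\{C(X)\neq\tilde Y\}$, where the probabilities include the training data. These risks are minimized by $\CB=\one_{\{h\ge0\}}$ and $\tCB=\one_{\{\tilde h\ge0\}}$ respectively. Conditioning on $X$ gives
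\begin{equation}\label{eq:excess}
R(C)-R(\CB)=2\int|h(x)|\,\PP\{C(x)\ne\CB(x)\}\,dP_X(x),
\end{equation}
and the same identity holds with $\tilde R$, $\tilde h$ and $\tCB$.

\section{Excess risk bounds for a general classifier}\label{sec:general}

On the set $\mathcal B=\{x\notin\cS:\rho_0(x)+\rho_1(x)<1\}$, define
\[
\omega=\frac{\rho_1-\rho_0}{(2\eta-1)(1-\rho_0-\rho_1)},
\]
and let $\mathcal A=\{x\in\mathcal B:\omega(x)<1\}$.

\begin{theorem}[CFS, Theorem 1]\label{thm:general}
(i) The subset of $\mathcal B$ on which $\tCB=\CB$ is
\[
\mathcal A\cup\{x\in\mathcal B:\tilde\eta(x)=1/2<\eta(x)\}.
\]
Hence, if $P_X(\mathcal A^c\cap\cS^c)=0$, the two classifiers agree $P_X$-almost everywhere on $\cS^c$.

(ii) Let $\rho^*<1/2$ and $a^*<1$. Suppose that, up to $P_X$-null sets, $\rho_0+\rho_1\le2\rho^*$ on $\cS^c$ and $\omega\le a^*$ on $\mathcal B$. Then every classifier $C$ satisfies
\[
R(C)-R(\CB)\le\frac{\tilde R(C)-\tilde R(\tCB)}{(1-2\rho^*)(1-a^*)} .
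\]
\end{theorem}

The set of ties in part (i) is omitted in CFS, but it need not be null. If $\eta=3/4$, $\rho_0=0$ and $\rho_1=1/3$, then $\mathcal A$ is empty, yet both Bayes classifiers equal $1$ everywhere. The other assertions are unaffected. The proof only requires a look at the ratio $\tilde h/h$, whose factorization appears in CFS, and whose positive part is the relative signal strength of \citet{ZZGS}.

\section{Asymptotic properties}\label{sec:asymp}

\subsection{The $k$-nearest neighbour classifier}

From now on $\mathcal X=\R^d$, and $P_X$ has density $\bar f$. The classifier $\Ck$ assigns $x$ to class $1$ when at least $k/2$ of the $k$ training points nearest to $x$ have $\tilde Y_i=1$, and to class $0$ otherwise.

We work under Assumptions A1--A4($\alpha$) of CFS, which are set out in Section~\ref{sec:knnproof}. Roughly, $\bar f$ and $\eta$ have two derivatives near $\cS$, the function $\eta$ crosses $1/2$ at a slope bounded away from zero and stays away from $1/2$ elsewhere, and $X$ has $\alpha$ moments. The separation from $1/2$ is taken in the form in which the proof in CFS uses it, namely outside every $\epsilon$-neighbourhood of $\cS$. Their printed assumption mentions only one such neighbourhood, and Example~\ref{ex:counter} shows that the theorem is false on that literal reading. The condition on the noise is as follows.

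\begin{description}
\item[\normalfont\emph{Assumption} B1.] For some $\delta>0$ and some $g:(1/2-\delta,1/2+\delta)\to[0,1)$, we have $\rho_0=g(\eta)$ and $\rho_1=g(1-\eta)$ wherever $|h|<\delta$. The function $g$ is twice differentiable at $1/2$, and $\lambda=1-2g(1/2)+\dot g(1/2)$ is positive.
\end{description}

The constants in the expansion are
\[
B_1=\int_\cS\frac{\bar f}{4\|\dot\eta\|}\dV,\qquad
B_2=\int_\cS\frac{\bar f^{1-4/d}a^2}{\|\dot\eta\|}\dV,\qquad\text{where}\quad
a=\frac{\dot\eta^T\dot{\bar f}+\frac12\bar f\operatorname{tr}\ddot\eta}{(d+2)a_d^{2/d}\bar f}.
\]

\begin{theorem}[CFS, Theorem 3]\label{thm:knn}
Assume \emph{A1--A4($\alpha$)} and \emph{B1}, and suppose that $\rho^*=\frac12\sup_{\R^d}(\rho_0+\rho_1)<1/2$ and $a^*=\sup_{\mathcal B}\omega<1$. Let $k=k_n\to\infty$ with $k/n\to0$.

(i) If $d\ge5$ and $\alpha>4d/(d-4)$, then
\[
R(\Ck)-R(\CB)=\frac{B_1}{\lambda^2k}+B_2\Bigl(\frac kn\Bigr)^{4/d}+o\biggl(\frac1k+\Bigl(\frac kn\Bigr)^{4/d}\biggr).
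\]

(ii) Otherwise, for every $\epsilon>0$,
\[
R(\Ck)-R(\CB)=\frac{B_1}{\lambda^2k}+o\biggl(\frac1k+\Bigl(\frac kn\Bigr)^{\frac{\alpha}{\alpha+d}-\epsilon}\biggr).
\]
\end{theorem}

Since the sequence $(k_n)$ is arbitrary, both expansions hold uniformly over the range
\[
K_\beta=\{\lceil(n-1)^\beta\rceil,\ldots,\lfloor(n-1)^{1-\beta}\rfloor\},\qquad\beta\in(0,1/2),
\]
considered by CFS: take $k_n$ to be the worst element of $K_\beta$. Their further conditions, that $\rho_0$ and $\rho_1$ be continuous and that $g$ have a uniformly continuous second derivative, are not needed.

\subsection{Reduction to deterministic classifiers}

As $\bar f>0$, for each $x\in\R^d$ and $u\in(0,1)$ there is a unique radius $r(x,u)$ for which $P_X\{B(x,r(x,u))\}=u$, and it is continuous in $(x,u)$. For $|t|<1/2$, define
\[
m(x,u)=\frac1u\int_{B(x,r(x,u))}\tilde h\,dP_X,\qquad C_{u,t}(x)=\one_{\{m(x,u)\ge t\}},
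\]
and let $\cE(u,t)=R(C_{u,t})-R(\CB)$.

\begin{proposition}\label{prop:identity}
Assume \emph{A1}, and let $1\le k<n$ and $j=\lceil k/2\rceil$. If $U\sim\mathrm{Beta}(k+1,n-k)$ and $T+1/2\sim\mathrm{Beta}(j,k+1-j)$ are independent, then
\[
R(\Ck)-R(\CB)=\E\,\cE(U,T).
\]
\end{proposition}

Write $\theta=\alpha/(\alpha+d)$, so that case (i) of Theorem~\ref{thm:knn} is precisely the case $4/d<\theta$.

\begin{proposition}\label{prop:quadratic}
Assume the conditions of Theorem~\ref{thm:knn}, and fix $\gamma\in(0,\theta)$ with $\gamma\le4/d$. Put $b=a\bar f^{-2/d}$ if $\gamma=4/d$, and $b=0$ otherwise. Then
\[
Q(u,t)=\int_\cS\frac{\bar f}{\|\dot\eta\|}\Bigl(\frac t\lambda-u^{\gamma/2}b\Bigr)^2\dV
\]
is a quadratic form in $(t,u^{\gamma/2})$ with finite coefficients, and
\[
\cE(u,t)=Q(u,t)+o(t^2+u^\gamma)\qquad\text{as }(u,t)\to(0,0).
\]
\end{proposition}

Theorem~\ref{thm:knn} follows on taking expectations. The form of $Q$ also shows why the bias term is unaffected by the noise. Near $\cS$, the noise multiplies $h$ by $\lambda$ up to negligible terms, which is the same as dividing the threshold $t$ by $\lambda$.

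\appendix

\section{Proofs and a counterexample}

\subsection{Proof from Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:htilde}, on $\mathcal B$ we have
\begin{equation}\label{eq:ratio}
\tilde h/h=(1-\rho_0-\rho_1)(1-\omega).
\end{equation}
Thus $h$ and $\tilde h$ have the same sign where $\omega<1$ and opposite signs where $\omega>1$. Where $\omega=1$ we have $\tilde h=0$ and $\tCB=1$. This proves (i). In (ii), \eqref{eq:ratio} shows that $\tCB=\CB$ and $|\tilde h|\ge(1-2\rho^*)(1-a^*)|h|$ almost everywhere on $\cS^c$. Now compare the integrands in \eqref{eq:excess} and its noisy counterpart; the former vanishes on $\cS$.
\end{proof}

\subsection{Conditions and proof of Theorem~\ref{thm:knn}}\label{sec:knnproof}

Let $\cS^\epsilon=\{x:\dist(x,\cS)<\epsilon\}$. The following are required for some $\epsilon_0,\mu_0,\alpha>0$.

\begin{description}
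\item[\normalfont\emph{Assumption} A1.] The law $P_X$ has a continuous, positive Lebesgue density $\bar f$.

\item[\normalfont\emph{Assumption} A2.] We have $\cS\neq\emptyset$ and $\sup_\cS\bar f<\infty$. The density has two continuous derivatives on $\cS^{\epsilon_0}$, and for each $\tau>0$,
\[
\sup_{z\in\cS:\bar f(z)\ge y}\frac{\max\bigl\{\|\dot{\bar f}(z)\|,\ \sup_{\|w\|<\epsilon_0}\|\ddot{\bar f}(z+w)\|_{\mathrm{op}}\bigr\}}{\bar f(z)}=o(y^{-\tau})\quad\text{as }y\searrow0.
\]
Also, $P_X\{B(x,\epsilon)\}\ge\mu_0\epsilon^d\bar f(x)$ whenever $x\in\R^d$ and $0<\epsilon\le\epsilon_0$.

\item[\normalfont\emph{Assumption} A3.] The function $\eta$ is continuous. On $\cS^{2\epsilon_0}$, both $\dot\eta$ and $\ddot\eta$ are bounded and $\ddot\eta$ is uniformly continuous. Further, $\inf_\cS\|\dot\eta\|>0$, and
\begin{equation}\label{eq:sep}
\inf_{x\notin\cS^\epsilon}|h(x)|>0\qquad\text{for each }\epsilon\in(0,\epsilon_0].
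\end{equation}

\item[\normalfont\emph{Assumption} A4($\alpha$).] Both $\E\|X\|^\alpha$ and $\int_\cS\bar f^{1-\theta}\dV$ are finite, where $1-\theta=d/(\alpha+d)$.
\end{description}

CFS print \eqref{eq:sep} for $\epsilon=\epsilon_0$ only. They use it for smaller $\epsilon$, in the equivalent form with $\tilde h$ in place of $h$, at the end of Part~1 and the start of Part~2 of their proof. The two versions coincide if $\cS$ is bounded, by compactness. They also coincide if $\epsilon_0\sup_{\cS^{\epsilon_0}}\|\ddot\eta\|_{\mathrm{op}}\le\inf_\cS\|\dot\eta\|$, by Taylor expansion about a nearest point of $\cS$.

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Fix $x$. The variables $U_i=P_X\{B(x,\|X_i-x\|)\}$ are independent and uniform on $(0,1)$, and are ordered in the same way as the distances $\|X_i-x\|$. Their $(k+1)$th order statistic has the law of $U$. Condition on its value $u$ and on the set of $k$ indices with $U_i<u$. The corresponding pairs $(X_i,\tilde Y_i)$ are then independent, with the law of $(X,\tilde Y)$ given $X\in B(x,r(x,u))$. Their labels are therefore distributed as
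\[
\one_{\{V_i\le1/2+m(x,u)\}},\qquad i=1,\ldots,k,
\]
for independent uniform variables $V_1,\ldots,V_k$. At least $k/2$ of these indicators equal one exactly when the $j$th smallest $V_i$, which has the law of $T+1/2$, is at most $1/2+m(x,u)$. Hence
\[
\PP\{\Ck(x)=1\}=\PP\{m(x,U)\ge T\}=\PP\{C_{U,T}(x)=1\}.
\]
The law of $(U,T)$ does not depend on $x$, so \eqref{eq:excess} and Fubini's theorem give the result.
\end{proof}

We next record the usual normal coordinates around the $C^2$ hypersurface $\cS$, with a proof because $\cS$ may be unbounded. Let $\nu=\dot\eta/\|\dot\eta\|$ on $\cS$. When $d=1$, $\mathrm{Vol}^0$ is counting measure.

\begin{lemma}\label{lem:tube}
Under \emph{A3}, there is $\epsilon_1\in(0,\epsilon_0/3]$ such that $(z,s)\mapsto z+s\nu(z)$ is a $C^1$ bijection from $\cS\times(-2\epsilon_1,2\epsilon_1)$ to $\cS^{2\epsilon_1}$, whose Jacobian satisfies $J\asymp1$ and $J(z,0)=1$. In these coordinates $\dist(x,\cS)=|s|$, $\sgn h(x)=\sgn s$ and $|h(x)|\asymp|s|$. Moreover,
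\begin{equation}\label{eq:growth}
|h(x)|\gtrsim\min\{\dist(x,\cS),1\}\qquad(x\in\R^d).
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's theorem when $\|w\|<\epsilon_0$, and by the boundedness of $h$ and $\dot\eta(z)$ otherwise,
\begin{equation}\label{eq:taylorh}
|h(z+w)-\dot\eta(z)^Tw|\lesssim\|w\|^2\qquad(z\in\cS,\ w\in\R^d).
\end{equation}
So there is $M>0$ with $|\nu(z)^T(z'-z)|\le M\|z'-z\|^2$ for all $z,z'\in\cS$, and
\[
\|z+s\nu(z)-z'\|^2\ge s^2+(1-2M|s|)\|z'-z\|^2 .
\]
For $|s|<1/(2M)$, then, $z$ is the unique nearest point of $\cS$ to $z+s\nu(z)$. Conversely, each $x$ has a nearest point $z$ in the closed set $\cS$, and $x-z$ is parallel to $\nu(z)$. This gives the bijection. Its Jacobian is $\det\{I+sD\nu(z)\}$, where the derivative $D\nu(z)$ acts on the tangent space and has norm at most $\|\ddot\eta(z)\|_{\mathrm{op}}/\|\dot\eta(z)\|\lesssim1$. For small $\epsilon_1$, the remaining claims follow from \eqref{eq:taylorh} with $w=s\nu(z)$, and from \eqref{eq:sep}.
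\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
We first extract what we need from the assumptions. By \eqref{eq:ratio}, $\tilde h/h\gtrsim1$ on $\cS^c$. By \eqref{eq:htilde} and B1, where $|h|<\delta$ we have $\tilde h=G(h)$, with
\[
G(y)=y+(1/2-y)g(1/2+y)-(1/2+y)g(1/2-y).
\]
This function is odd and twice differentiable at $0$, with $\dot G(0)=\lambda$. Therefore
\begin{equation}\label{eq:noise}
\tilde h=\lambda h+o(h^2)\qquad\text{as }h\to0,
\end{equation}
and, as $\tilde h$ is bounded, $|\tilde h-\lambda h|\lesssim h^2$ everywhere.

For $z\in\cS$, put $L=L(z)=\bar f(z)^{-(\theta-\gamma)/3}$. Since $\bar f$ is bounded on $\cS$, we have $L\gtrsim1$ and $L\bar f(z)\lesssim1$. From \eqref{eq:taylorh} and A2, uniformly for $z\in\cS$ and $\|w\|<\epsilon_0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|\tilde h(z+w)-\lambda\dot\eta(z)^Tw|\lesssim\|w\|^2,\\
|\bar f(z+w)-\bar f(z)|\lesssim L\bar f(z)\|w\|,\qquad \bar f(z+w)\lesssim L\bar f(z)\lesssim1 .
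\end{gathered}
\end{equation}
Also $|a|\lesssim L$, so $\bar f(1+b^2)\lesssim L^2\bar f^{1-\gamma}\lesssim\bar f^{1-\theta}$ on $\cS$. By A4($\alpha$), $Q$ has finite coefficients.

Let $\sigma=(t^2+u^\gamma)^{1/2}$. By compactness of the unit circle, it is enough to show that $(\cE-Q)/\sigma^2\to0$ along any sequence for which $\sigma\to0$ and $(t,u^{\gamma/2})/\sigma$ has a limit $(t_0,u_0)$. Write $r=r(x,u)$ and $D=\{x:C_{u,t}(x)\ne\CB(x)\}$.

\medskip
\emph{Part 1: localization.} By A2,
\begin{equation}\label{eq:radius}
\mu_0\min(r,\epsilon_0)^d\,\bar f(x)\le u .
\end{equation}
Thus $r>\epsilon_1$ forces $\bar f(x)\lesssim u$. Splitting at $\|x\|=u^{-1/(\alpha+d)}$ and using Markov's inequality,
\[
P_X\{x:r>\epsilon_1\}\lesssim u\cdot u^{-d/(\alpha+d)}+u^{\alpha/(\alpha+d)}\E\|X\|^\alpha\lesssim u^\theta=o(\sigma^2).
\]
Now let $x\in D$ with $r\le\epsilon_1$. If $\dist(x,\cS)>r$, then $h$ has constant sign on $B(x,r)$, so $\tilde h/h\gtrsim1$ and \eqref{eq:growth} give
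\[
|t|\ge\sgn\{h(x)\}\,m(x,u)\gtrsim\min\{\dist(x,\cS)-r,1\}.
\]
In either case, once $\sigma$ is small, we have $\dist(x,\cS)<2\epsilon_1$, and $x=z+s\nu(z)$ with
\begin{equation}\label{eq:crude}
|s|\lesssim r+|t|.
\end{equation}
Changing variables in \eqref{eq:excess} to $x=z+\sigma v\nu(z)$, we obtain
\begin{equation}\label{eq:rescaled}
\frac{\cE(u,t)}{\sigma^2}=\int_\cS\int_\R I(z,v)\,dv\dV(z)+o(1),
\end{equation}
where $I(z,v)=2\sigma^{-1}|h(x)|\bar f(x)J(z,\sigma v)$ if $|\sigma v|<2\epsilon_1$, $r\le\epsilon_1$ and $x\in D$, and $I(z,v)=0$ otherwise.

\medskip
\emph{Part 2: an integrable envelope.} Write $s=\sigma v$, and let $W=s\nu(z)+r\xi$ with $\xi$ uniform on $B(0,1)$. Then $z+W$ is uniform on $B(x,r)$, so
\[
H=\E\bigl[\{\tilde h(z+W)-t\}\bar f(z+W)\bigr]\big/\{\lambda\bar f(z)\}
\]
is a positive multiple of $m(x,u)-t$. For $|s|<2\epsilon_1$, therefore, $x\in D$ if $sH<0$, and $x\notin D$ if $sH>0$.

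Suppose that $I(z,v)\neq0$, so that $\|W\|<\epsilon_0$. By \eqref{eq:bounds},
\[
\bigl|\{\tilde h(z+W)-t\}\bar f(z+W)-\lambda\bar f(z)\dot\eta(z)^TW\bigr|\lesssim L\bar f(z)(\|W\|^2+|t|).
\]
Taking expectations, and using $\E\xi=0$ and \eqref{eq:crude}, gives
\[
\bigl|H-s\|\dot\eta(z)\|\bigr|\lesssim L(r^2+|t|).
\]
Since $sH\le0$, it follows that
\[
|s|\lesssim L(r^2+|t|)\lesssim L(r^{d\gamma/2}+|t|)\lesssim L\sigma\bar f(x)^{-\gamma/2}.
\]
The second step uses $d\gamma/2\le2$, and the third uses \eqref{eq:radius} and $\bar f(x)\lesssim1$. We read this as a bound on the density, namely $\bar f(x)\lesssim(L/|v|)^{2/\gamma}$. As also $\bar f(x)\lesssim L\bar f(z)$ and $|h(x)|\lesssim\sigma|v|$,
\[
I(z,v)\lesssim|v|\min\bigl\{L\bar f(z),\,(L/|v|)^{2/\gamma}\bigr\}.
\]
The right-hand side does not depend on $(u,t)$. Because $\gamma<1$, its integral over $v\in\R$ is
\[
\frac{L^2\{L\bar f(z)\}^{1-\gamma}}{1-\gamma}\lesssim L^3\bar f(z)^{1-\gamma}=\bar f(z)^{1-\theta},
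\]
which is integrable over $\cS$ by A4($\alpha$).

\medskip
\emph{Part 3: the pointwise limit.} Fix $(z,v)$; functions written without an argument are evaluated at $z$. We have $x\to z$, so $r\to0$ by \eqref{eq:radius}, and $u\sim a_dr^d\bar f$ by continuity. Hence $r^2=O(\sigma)$ and $a_d^{2/d}ar^2/\sigma\to u_0b$; if $\gamma<4/d$, this is because $u^{2/d}=o(\sigma)$. By \eqref{eq:noise} and Taylor's theorem,
\[
\lambda^{-1}\tilde h(z+w)\bar f(z+w)=\bar f\dot\eta^Tw+w^T\bigl(\dot\eta\dot{\bar f}^T+\tfrac12\bar f\ddot\eta\bigr)w+o(\|w\|^2).
\]
Since $\E W=s\nu$ and $\E WW^T=s^2\nu\nu^T+r^2I_d/(d+2)$, we find that
\[
H=s\|\dot\eta\|+a_d^{2/d}ar^2-t/\lambda+o(\sigma).
\]
Thus $H/\sigma\to v\|\dot\eta\|-q$, where $q=t_0/\lambda-u_0b$. Except possibly at the two endpoints, $I(z,v)$ therefore tends to $2|v|\|\dot\eta\|\bar f$ for $v$ between $0$ and $q/\|\dot\eta\|$, and to $0$ for other $v$. Dominated convergence in \eqref{eq:rescaled} yields
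\[
\frac{\cE(u,t)}{\sigma^2}\to\int_\cS\frac{\bar fq^2}{\|\dot\eta\|}\dV,
\]
which is also the limit of $Q(u,t)/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knn}]
Take $\gamma=4/d$ in case (i). In case (ii) we may assume that $\epsilon<\theta$, and take $\gamma=\theta-\epsilon<4/d$. Both $\cE$ and $Q$ are bounded. By Proposition~\ref{prop:quadratic}, for each $\zeta>0$ there is therefore $M_\zeta$ such that
\begin{equation}\label{eq:global}
|\cE(u,t)-Q(u,t)|\le\zeta(t^2+u^\gamma)+M_\zeta(t^4+u^{2\gamma})
\end{equation}
for all $u\in(0,1)$ and $|t|<1/2$.

The density of $T$ is proportional to $(1-4t^2)^{j-1}$ for odd $k$, and to $(1-2t)(1-4t^2)^{j-1}$ for even $k$. In both cases $4T^2\sim\mathrm{Beta}(1/2,j)$. Hence
\[
|\E T|\le\frac1{2(k+1)},\qquad\E T^2=\frac1{4(2j+1)}\sim\frac1{4k},\qquad\E T^4=\frac{3}{16(2j+1)(2j+3)}.
\]
Also, for fixed $p>0$,
\[
\E U^p=\frac{\Gamma(k+1+p)\,\Gamma(n+1)}{\Gamma(k+1)\,\Gamma(n+1+p)}\sim\Bigl(\frac kn\Bigr)^p .
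\]
As $\zeta$ is arbitrary, \eqref{eq:global} gives $\E\,\cE(U,T)=\E\,Q(U,T)+o\{1/k+(k/n)^\gamma\}$. By independence, the cross term in $\E\,Q(U,T)$ is a constant multiple of $\E T\,\E U^{\gamma/2}=o(1/k)$. Therefore
\[
\E\,Q(U,T)=\frac{4B_1}{\lambda^2}\,\E T^2+\E U^\gamma\int_\cS\frac{\bar fb^2}{\|\dot\eta\|}\dV+o(1/k).
\]
The integral equals $B_2$ in case (i) and $0$ in case (ii). Proposition~\ref{prop:identity} completes the proof.
\end{proof}

\subsection{The separation condition}

The following example plays no part in the proofs. It shows that \eqref{eq:sep} cannot be required for $\epsilon=\epsilon_0$ alone, even when there is no label noise.

\begin{example}\label{ex:counter}
Let $d\in\{2,5\}$, $X\sim N_d(0,I_d)$ and $\tilde Y=Y$. Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $[1,4]$ and equals $1$ outside $(1/2,5)$, and set
\[
h(x)=\tfrac14\tanh(x_1)\{\chi(x_1)+e^{-x_2^2}\}.
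\]
Then $\cS=\{x:x_1=0\}$, $\|\dot\eta\|\ge1/4$ on $\cS$, each derivative of $\eta$ is bounded, and $|h|\ge\tanh(5)/4$ outside $\cS^5$. Take $\epsilon_0=5$ and $\alpha=21$. The ratio in A2 is $O\{(1+\|z\|^2)e^{5\|z\|}\}$, and the bound on the mass of balls follows from $\bar f(x+w)+\bar f(x-w)\ge2e^{-\|w\|^2/2}\bar f(x)$. So all the assumptions printed in CFS hold. For $k=\lceil(n-1)^{1/4}\rceil\in K_{1/4}$, the expansion would give an excess risk of $O(1/k)$, by part (i) when $d=5$ and by part (ii) when $d=2$.

Put $\ell=(\frac12\log k)^{1/2}$ and $A=[2,3]\times[\ell+1,\ell+2]\times[0,1]^{d-2}$. Uniformly within distance $1$ of $A$,
\[
0<h\le k^{-1/2},\qquad h=k^{-1/2+o(1)},\qquad\bar f=k^{-1/4+o(1)} .
\]
For large $n$, on the event $\{U\le1/k,\ T>k^{-1/2}\}$, every $x\in A$ thus has $r(x,U)\le1$ and $m(x,U)<T$, so that $C_{U,T}(x)=0\neq\CB(x)$. The probability of this event has a positive limit, because $\E U=O(k^{-3})$ and $2k^{1/2}T$ is asymptotically standard normal. By Proposition~\ref{prop:identity},
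\[
R(\Ck)-R(\CB)\gtrsim\int_Ah\bar f=k^{-3/4+o(1)},
\]
which is not $O(1/k)$.
\end{example}

\end{document}
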